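\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\bar r}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Rigidity and localization thresholds for a random sample in a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take $n$ independent uniform points in a convex polytope in $\R^d$, $d\ge2$, and join pairs at distance at most $r$. We prove that, with probability tending to one, as $r$ increases this graph becomes generically rigid in $\R^m$ exactly when its minimum degree reaches $m$, and globally rigid exactly when its minimum degree reaches $m+1$. Here $m$ may be fixed or may grow at any rate $o(\sqrt n)$. Also, the points can be recovered from the edge lengths by sequential lateration as soon as the minimum degree is $d+1$. For the unit square we deduce the limiting distributions of the planar rigidity and global rigidity thresholds.
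\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{rigidity threshold} of a uniform random sample $\X_n$ of $n$ points in a region $A\subset\R^d$. The random geometric graph $G(\X_n,r)$ has an edge between any two points of $\X_n$ at distance at most $r$. Informally, a graph is \emph{$m$-rigid} if a generic placement of its vertices in $\R^m$ admits no continuous deformation preserving the edge lengths, other than rigid motions. It is \emph{globally $m$-rigid} if the edge lengths determine such a placement up to congruence. Let $T_{n,m}$ and $T^*_{n,m}$ be the least values of $r$ at which $G(\X_n,r)$ has these properties.

The simplest obstruction is a vertex of low degree. Let $L_{n,k}$, the \emph{largest $k$-nearest neighbour link}, be the least $r$ at which all degrees are at least $k$. Then $T_{n,m}\ge L_{n,m}$ and $T^*_{n,m}\ge L_{n,m+1}$. We shall show that if $A$ is a convex polytope and $m=o(\sqrt n)$, then both inequalities are equalities with probability tending to one.

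The question comes from sensor networks, where one wishes to compute the positions of the sensors from the distances between neighbours. Eren et al.\ \cite{Eren} and Aspnes et al.\ \cite{Asp} related this task to global rigidity. They showed, for the unit square, that the points can be located one at a time (by \emph{lateration}) once $r$ exceeds a certain constant multiple of the connectivity threshold. See \cite{JM,AV} for other dimensions and domains, and for noisy distances.

For rigidity itself, the best previous bounds that we know of go through vertex connectivity. Every $6$-connected graph is globally $2$-rigid \cite{LY,JJ}, and Vill\'anyi \cite{Vil} proved that every $m(m+1)$-connected graph is globally $m$-rigid. Together with results on the $k$-connectivity threshold \cite{Pen99,RGG,PY}, this identifies $T_{n,m}$ to first order when $m^2=o(\log n)$. In the unit square it gives planar global rigidity once $n\pi r^2$ exceeds $\log n+9\log\log n$ by a diverging amount. Jackson, Servatius and Servatius \cite{JSS} recorded this bound and raised the question of how far it can be lowered, for rigidity and for global rigidity. We find that the correct coefficients of $\log\log n$ are $1$ and $3$ respectively.

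For the Erd\H{o}s--R\'enyi process and fixed $m$, the analogue of our theorem is due to Lew, Nevo, Peled and Raz \cite{LNPR}. Peled and Peleg \cite{PP} showed that in that model, once $m$ exceeds a constant times $\log n$, the bottleneck is the total number of edges rather than the minimum degree. It turns out that a polytope has no such transition, because its corners keep the minimum degree below half the mean degree.

Our method is adapted from the work of Penrose and Yang \cite{PY} on connectivity in polytopes. They treat large and small obstructions separately, and assign each small obstruction to a face $\ph$ of $A$. They then weigh the number of possible locations, governed by the dimension of $\ph$, against the Chernoff exponent of a sparsely populated region, governed by the cone of $A$ at $\ph$. Our obstructions, called \emph{islands}, are sets in which each vertex separately has few outside neighbours. An island can have a large vertex boundary, so we replace the Brunn--Minkowski estimate of \cite{PY} by a choice of extreme points.

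Three other ideas have antecedents. Comparing small clusters with single vertices goes back to \cite{Pen99}. The growth of a large ball through half-balls appears in work on bootstrap percolation \cite{FS}. Finding a clique in the rigidity closure and then enlarging it is the strategy of \cite{LNPR,PP}; we obtain the clique from a rank count related to that in \cite{Vil}.

\section{Statement of results}\label{secdefs}

Our setting consists of the following.
\begin{itemize}
\item An integer $d\ge2$ and a compact convex polytope $A\subset\R^d$ of volume $1$.
\item Independent uniform points $X_1,X_2,\ldots$ in $A$, with $\X_n:=\{X_1,\ldots,X_n\}$.
\end{itemize}
We write $B(x,r)$ for a closed Euclidean ball, $\theta_d$ for the volume of $B(0,1)$, and $\X(P)$ for the number of points of $\X$ in $P$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$.

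Let $\Gamma=(V,E)$ be a finite graph. A placement $p:V\to\R^m$ is \emph{generic} if its coordinates are algebraically independent. Let $\rk_m(\Gamma)$ be the rank, at a generic placement, of the derivative of $p\mapsto(\|p_u-p_v\|^2)_{uv\in E}$. The graph is \emph{$m$-rigid} if it has the same rank as the complete graph on $V$. It is \emph{globally $m$-rigid} if, for generic $p$, every placement in $\R^m$ with the same edge lengths is congruent to $p$. It is a \emph{$k$-lateration graph} if its vertices can be ordered so that the first $k$ form a clique and every later vertex has at least $k$ earlier neighbours. Let $T_{n,m}$, $T_{n,m}^*$ and $S_{n,k}$ be the least $r$ for which $G(\X_n,r)$ has these three properties, respectively. For $n\ge m+2$ and $n>k$,
\begin{equation}\label{triv}
L_{n,m}\le T_{n,m},\qquad L_{n,m+1}\le T^*_{n,m}\le T_{n,m+1},\qquad L_{n,k}\le S_{n,k}.
\end{equation}
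The lower bounds are the usual degree conditions. The upper bound is Jord\'an's theorem \cite{Jor} that every $(m+1)$-rigid graph is globally $m$-rigid.

\begin{theo}\label{t:rig}
Let $m=m(n)$ be positive integers with $m=o(\sqrt n)$. Then
\[
\lim_{n\to\infty}\Pr[\,T_{n,m}=L_{n,m}\ \text{ and }\ T^*_{n,m}=L_{n,m+1}\,]=1.
\]
\end{theo}

\begin{theo}\label{t:lat}
Let $k=k(n)$ be positive integers with $k=o(\log n)$. Then
\[
\lim_{n\to\infty}\Pr[S_{n,k}=L_{n,k}]=1.
\]
\end{theo}

To make the thresholds explicit we use the notation of \cite{PY}. Let $\Phi^*(A)$ be the set of nonempty faces of $A$, including $A$ itself. A face $\ph$ has dimension $D(\ph)$ and tangent cone $\cK_\ph$, and $\rho_\ph:=\Vol(\cK_\ph\cap B(0,1))$. We call the $0$-dimensional faces \emph{corners}, and set $\rho_0:=\min_\ph\rho_\ph$. Let $H(t):=1-t+t\log t$, with $H(0):=1$. Let $\hat H_\beta(x)$ be the solution $y\ge\beta$ of $yH(\beta/y)=x$, with $\hat H_0(0):=0$. Put
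\[
u_\beta:=\max_{\ph\in\Phi^*(A)}\hat H_\beta(D(\ph)/d)/\rho_\ph .
\]
Theorem 2.1 of \cite{PY} states that if $k/\log n\to\beta\in[0,\infty]$ and $k/n\to0$, then almost surely
\begin{equation}\label{PY}
\frac{nL_{n,k}^d}{\log n}\to u_\beta\quad\text{if }\beta<\infty;\qquad
\frac{nL_{n,k}^d}{k}\to\frac1{\rho_0}\quad\text{if }\beta=\infty.
\end{equation}
Combining this with Theorem \ref{t:rig} gives the first of three corollaries.

\begin{coro}
Suppose $m=o(\sqrt n)$ and $m/\log n\to\beta$. Then, in probability, $nT_{n,m}^d/\log n\to u_\beta$ if $\beta<\infty$, and $nT_{n,m}^d/m\to1/\rho_0$ if $\beta=\infty$. The same holds for $T^*_{n,m}$.
\end{coro}

\begin{coro}
Let $A=[0,1]^2$. For every $s\in\R$,
\begin{align*}
\Pr[n\pi T_{n,2}^2-\log n-\log\log n\le s]&\to\exp\big(-e^{-s}-\sqrt\pi\,e^{-s/2}\big),\\
\Pr[n\pi (T^*_{n,2})^2-\log n-3\log\log n\le s]&\to\exp\big(-\tfrac14\sqrt\pi\,e^{-s/2}\big).
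\end{align*}
The second limit also holds with $S_{n,3}$ in place of $T_{n,2}^*$.
\end{coro}

Indeed, these are the known limit laws of $L_{n,2}$ and $L_{n,3}$; see \cite[Chapter 8]{RGG} and \cite{WY}.

\begin{coro}
Whp, the edge lengths of $G(\X_n,r)$ determine the points $X_1,\ldots,X_n$ in $\R^d$ up to congruence if and only if $r\ge L_{n,d+1}$. For such $r$ the points can be computed in polynomially many real arithmetic operations.
\end{coro}

To see this, note that the sample is almost surely in general position, so a point is determined by its distances to $d+1$ others. A $(d+1)$-lateration order exists by Theorem \ref{t:lat}, and can be found greedily by trying each starting clique. Conversely, a vertex of degree at most $d$ can be reflected in a hyperplane containing its neighbours.

\begin{remk}
The boundary is essential in Theorem \ref{t:rig}. On the flat torus with $m/\log n\to\infty$ and $m=o(\sqrt n)$, whp all degrees at $r=L_{n,m}$ are $(1+o(1))m$. There are then about $mn/2$ edges, whereas $m$-rigidity requires $mn-\binom{m+1}2$.
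\end{remk}

\begin{remk}
The proof uses the assumption $m=o(\sqrt n)$ in Lemmas \ref{l:prob}(b) and \ref{l:seed}. We do not know whether Theorem \ref{t:rig} holds for all $m=o(n)$.
\end{remk}

\section{Proofs}

Fix a sequence $k=k(n)=o(\sqrt n)$. By the subsequence principle we may assume that $k/\log n\to\beta\in[0,\infty]$. Set $\Lambda:=u_\beta\log n$ if $\beta<\infty$ and $\Lambda:=k/\rho_0$ otherwise, and let $\br:=(\Lambda/n)^{1/d}$. By \eqref{PY}, $L_{n,k}/\br\to1$ in probability. Also $\Lambda=o(\sqrt n)$, and the limits
\[
\alpha:=\lim k/\Lambda,\qquad \gamma:=\lim(\log n)/\Lambda
\]
exist and are finite. For positive $w\ge\alpha$ put $I(w):=wH(\alpha/w)$. This function is strictly increasing. By the definition of $\Lambda$,
\begin{equation}\label{balance}
\alpha\le\rho_0,\qquad I(\rho_\ph)\ge\gamma D(\ph)/d\quad\text{for all }\ph\in\Phi^*(A).
\end{equation}

Below, $r=r_n$ denotes any deterministic sequence with $r/\br\to1$, and $n$ is assumed large. The positive constants $c,C$ may change from line to line. They may depend on $A$, $\beta$ and constants already chosen, but not on $n$.

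\begin{lemm}\label{l:prob}
Let $i,j\in\{1,2\}$.

(a) Fix $w>\alpha$. Uniformly over Borel $P\subset A$ with $\Vol(P)\ge jwr^d$,
\[
\Pr[\X_{n-i}(P)<jk]\le\exp(-(jI(w)-o(1))\Lambda).
\]

(b) Let $P_1,P_2,P_3\subset A$ be disjoint Borel sets of volume at most $Cr^d$. Uniformly over these sets and over $a_1,a_2,a_3\le k$, the probability that $\X_{n-i}(P_l)=a_l$ for all $l$ is $1+o(1)$ times the corresponding probability for independent Poisson variables with means $n\Vol(P_l)$.
\end{lemm}
\begin{proof}
Part (a) is the Chernoff bound \cite[Lemma 1.1]{RGG}. For (b), the multinomial formula shows that the ratio of the two probabilities is $\exp(O(\Lambda^2/n))$.
\end{proof}

An \emph{island at radius $t$} is a nonempty set $U\subset\X_n$ each of whose points has fewer than $k$ neighbours outside $U$ in $G(\X_n,t)$. It is then an island at every smaller radius. A set $Y\subset\X_n$ is \emph{closed at radius $t$} if no vertex outside $Y$ has $k$ or more neighbours in $Y$.

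We shall show that at radius $L_{n,k}$ the only closed set containing all sample points in a suitable ball is $\X_n$ (Proposition \ref{p:main}). Both theorems follow once the points in one such ball have been dealt with.

\subsection{Geometry near a face}

Let $F_1,F_2,\ldots$ be the facets of $A$, with inward unit normals $\nu_i$. Let $h_i$ be the signed distance to the hyperplane of $F_i$, so that $A=\bigcap_i\{h_i\ge0\}$. The \emph{depth} $\dep(x):=\min_ih_i(x)$ is concave. We have
\[
\cK_\ph=\{w:\nu_i\cdot w\ge0\text{ whenever }\ph\subset F_i\}.
\]
Let $\rho_1$ be the minimum of $\rho_\ph$ over faces that are not corners. The cone of such a face strictly contains the cone of any of its corners, so $\rho_0<\rho_1\le\theta_d/2$.

For $\ph\ne A$ define the linear functional
\[
\ell_\ph(w):=\sum_{i:\ \ph\subset F_i}a_i\,\nu_i\cdot w,
\]
where $a_i>0$ is the $(d-1)$-volume of $\cK_\ph\cap B(0,1)\cap\nu_i^\perp$. It vanishes on vectors parallel to $\ph$ and is positive on the rest of $\cK_\ph$. In particular, if $\ph$ is a corner then $\ell_\ph(w)$ is comparable to $\|w\|$ on $\cK_\ph$. Finally, let $A'$ be the set of points of $A$ at distance at least $\br$ from every corner.

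\begin{lemm}\label{l:geo}
(a) Given $J>0$ there is a constant $C_J$ with the following property. For each $y\in A$ there is $\ph\in\Phi^*(A)$ with $\dist(y,\ph)\le C_Jr$, such that $h_i(y)>Jr$ whenever $\ph\not\subset F_i$. In particular, $A$ coincides with $z+\cK_\ph$ inside $B(y,Jr)$, for any $z\in\ph$.

(b) Suppose $D(\ph)\le d-2$ and $0<b<b'$. There is $c>0$ such that for all $w\in\cK_\ph$ with $b\le\ell_\ph(w)\le b'$,
\[
\Vol\{v\in\cK_\ph\cap B(w,1):\ell_\ph(v)>\ell_\ph(w)\}\ge\rho_\ph+c.
\]

(c) There is $c>0$ such that $\Vol(A\cap B(x,r))\ge(\rho_0+c)r^d$ for all $x\in A'$.

(d) Given $K$ there is $c>0$ such that for all $x,y\in A$ with $s:=\|x-y\|/r\le K$,
\[
\Vol\big(A\cap(B(x,r)\triangle B(y,r))\big)\ge csr^d .
\]
\end{lemm}
\begin{proof}
(a) Let $\ph$ be the intersection of the facets $F_i$ with $h_i(y)\le Jr$, taking $\ph=A$ if there are none. By compactness, $\ph$ is nonempty once $r$ is small. The bound on $\dist(y,\ph)$ is Hoffman's error bound \cite{Hof}: the distance to a fixed nonempty polyhedron is at most a constant times the largest violation of its defining linear constraints.

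(b) The volume is continuous in $w$ and invariant under translations parallel to $\ph$. Modulo these translations, $w$ ranges over a compact set. So it suffices to show that the volume exceeds $\rho_\ph$ for each $w$.

The set in question contains the interior of $w+(\cK_\ph\cap B(0,1))$. Choose $F_i\supset\ph$ with $\nu_i\cdot w>0$, and choose $v$ in the relative interior of the corresponding facet of $\cK_\ph$, with $\|v\|<1$. Then $\nu_j\cdot v>0$ for all other $F_j\supset\ph$. There is at least one such $j$, so $\ell_\ph(v)>0$. Hence our set contains a neighbourhood of $w+v$, and part of that neighbourhood lies outside $w+\cK_\ph$.

(c) Apply (a) at $x$ with $J=1$. If $\ph$ is not a corner, then $A\cap B(x,r)$ contains $x+(\cK_\ph\cap B(0,r))$, whose volume is at least $\rho_1r^d$. If $\ph$ is a corner, use (b), scaled by $r$.

(d) The set $A$ contains the convex hull of $x$ and a fixed ball. Hence there is a set $\Omega$ of unit vectors, of surface measure bounded below, such that $x+t\omega\in A$ for $\omega\in\Omega$ and $0\le t\le2r$. Write $y-x=sre$ with $\|e\|=1$, and put $g_\omega(t):=\|x+t\omega-y\|^2-r^2$. Then $g_\omega(r)=sr^2(s-2\omega\cdot e)$, and $|g_\omega'|\le Cr$ on $[0,2r]$.

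For $c$ small, $|s-2\omega\cdot e|\ge c$ on at least half of $\Omega$ by measure. For these $\omega$, the sign of $g_\omega$ is constant on an interval $|t-r|\le c'sr$, where $c'>0$ is a constant with $c'K\le1/2$. One half of this interval therefore gives points of the symmetric difference. Now integrate in polar coordinates about $x$.
\end{proof}

\subsection{Ruling out large obstructions}

Put $\rho_2:=(\rho_0+\rho_1)/2$, so that $\rho_2<\theta_d/2$. Choose $\eta\in(0,1/2)$ small and $K_1$ large so that
\begin{equation}\label{halfball}
\Vol(B(x,(1-\eta)r)\cap B(p,t))\ge\rho_2r^d\quad\text{if }t\ge K_1r,\ \|x-p\|\le t+\eta r,
\end{equation}
and so that, for every face $\ph$ other than a corner,
\begin{equation}\label{inner}
\Vol\{w\in B(0,r):\nu_i\cdot w\ge\eta r\text{ whenever }\ph\subset F_i\}\ge\rho_2r^d.
\end{equation}

Divide $\R^d$ into a grid of cubes of side $\eps r$, where $2\sqrt d\,\eps<\eta$. A cube $Q\subset A$ is \emph{bad} if $\X_n(Q)/(n\Vol(Q))\notin[1-\eps,2]$. A set is \emph{clean} if it lies in $A$ and meets no bad cube. The cubes contained in a convex set of diameter at most $2r$ cover all of it except for volume $O(\eps r^d)$, with a constant depending only on $d$. Since $\alpha\le\rho_0<\rho_2$, we can fix $\eps$ so small that
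\begin{equation}\label{count}
\X_n(P)\ge k+1\quad\text{for clean convex $P$ with $\diam P\le2r$ and $\Vol(P)\ge\rho_2r^d$.}
\end{equation}

By the Chernoff bounds, each cube is bad with probability at most $e^{-c\Lambda}$. The same holds, independently over cubes, for a Poisson process of intensity $n$ on $A$, and that process has exactly $n$ points with probability at least $cn^{-1/2}$. Hence the probability that some ball of radius $r\log n$ meets $N+1$ bad cubes is at most $Cn^{3/2}(\log n)^{dN}e^{-cN\Lambda}$. Since $\Lambda\ge c\log n$, we can fix $N$ so that whp
\begin{equation}\label{sparse}
\text{every ball of radius $r\log n$ meets at most $N$ bad cubes.}
\end{equation}
Set $K_2:=(N+1)(2K_1+2)$. A \emph{zone} is a clean ball of radius $K_2r$.

\begin{prop}\label{p:large}
There is a constant $K\ge2$ such that the following holds on the event \eqref{sparse}. If $Y$ is closed at radius $r$ and contains all sample points in some zone, then every component of $G(\X_n\setminus Y,3r)$ has Euclidean diameter at most $Kr$.
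\end{prop}
\begin{proof}
Call a set \emph{filled} if all its sample points are in $Y$. By \eqref{halfball} and \eqref{count}, if $t\ge K_1r$ and $B(p,t)$ is clean and filled, then $B(p,t+\eta r)$ is filled. So a filled ball of radius at least $K_1r$ remains filled if it is translated or dilated continuously through clean balls.

We first show that all zones are filled. Suppose that $p,p'$ are centres of zones, the first of them filled, with $\|p-p'\|\le(N+2)(2K_2+2)r$. Take a unit vector $e$ orthogonal to $p'-p$. For $0\le j\le N$, consider the closed $K_1r$-neighbourhood of the segment $[p,p']+j(2K_1+2)re$. These $N+1$ tubes lie in the convex hull of the two zones, and hence in $A$. No cube meets two of them, so by \eqref{sparse} one tube is clean. Move a ball of radius $K_1r$ along this tube, then to $p'$, and then dilate it. This shows that the second zone is filled.

For general centres $p,p'$, mark points along $[p,p']$ at spacing $(2K_2+2)r$. The balls of radius $K_2r$ about them lie in $A$. By \eqref{sparse}, among any $N+1$ consecutive such balls there is a zone. We can thus pass from $p$ to $p'$ by steps of the kind just considered.

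Next let $J:=K_2+2$ and $K_3:=C_J+K_2/\eta+K_2+3$. We claim that each point of $\X_n\setminus Y$ lies within $K_3r$ of a bad cube or a corner. Suppose that $x\in\X_n\setminus Y$ has $\dep(x)<K_2r$, and is more than $C_Jr$ from the corners and more than $r$ from the bad cubes. The face given by Lemma \ref{l:geo}(a) at $x$ is not a corner. So by \eqref{inner} the clean convex set
\[
\{w\in B(x,r):\dep(w)\ge\dep(x)+\eta r\}
\]
has volume at least $\rho_2r^d$. Since $Y$ is closed, \eqref{count} shows that this set contains a point of $\X_n\setminus Y$.

Now start from a counterexample to the claim and iterate. After at most $K_2/\eta+1$ steps we reach a point of $\X_n\setminus Y$ of depth at least $K_2r$, lying more than $K_2r$ from every bad cube. This point is the centre of a zone, which is impossible. The claim follows.

Finally let $K:=(N+1)(2K_3+5)$. A component of diameter greater than $Kr$ contains $N+2$ points in a ball of radius $(K+3)r$, at mutual distances greater than $(2K_3+2)r$. By the claim they lie near distinct bad cubes or corners, of which at most one is a corner. This contradicts \eqref{sparse}.
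\end{proof}

\subsection{Ruling out small obstructions}

From now on $K$ is as in Proposition \ref{p:large}. We begin with the corners, where $k$ may be close to the expected degree and large deviation bounds give nothing.

\begin{lemm}\label{l:corner}
There is $\delta_0>0$ such that whp the following holds. If $t\in[\br/2,2\br]$ and $G(\X_n,t)$ has minimum degree at least $k$, then no island at radius $t$ is contained in a ball of radius $\delta_0\br$ about a corner.
\end{lemm}
\begin{proof}
Fix a corner, with cone $\cK$ and functional $\ell$. Move it to the origin and rescale by $1/\br$. The sample now has intensity $\Lambda$, and $t\in[1/2,2]$.

Put $\psi_t(w):=\Vol(\cK\cap B(w,t))$. For $\|w\|\le1/4$, the ray from $0$ in direction $\omega$ leaves $B(w,t)$ at distance $t+w\cdot\omega+O(\|w\|^2)$. By the divergence theorem, the integral of $w\cdot\omega$ over unit vectors $\omega\in\cK$ equals $\ell(w)$. Hence
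\begin{equation}\label{taylor}
\psi_t(w)=\psi_t(0)+t^{d-1}\ell(w)+O(\|w\|^2).
\end{equation}

Whp, for all $t\in[1/2,2]$ and all $w\in\cK$ with $\Lambda^{-2/3}\le\|w\|\le1/4$,
\begin{align}
\big|\X_n(B(w,t))-\X_n(B(0,t))-\Lambda(\psi_t(w)-\psi_t(0))\big|&\le(\Lambda\|w\|)^{2/3},\label{dev1}\\
\X_n(\{\ell\le\ell(w)\})&\le C\Lambda\|w\|^d+(\Lambda\|w\|)^{2/3}.\label{dev2}
\end{align}
Indeed, the random quantity in each line is a sum of bounded independent terms with total variance $O(\Lambda\|w\|)$. By Bernstein's inequality, a deviation of $\frac12(\Lambda\|w\|)^{2/3}$ has probability at most $2\exp(-c\Lambda^{1/9})$. The same is true if the two radii differ by $O(1/\Lambda)$. Take a union bound over centres and radii in a grid of mesh $1/\Lambda$, which has polynomially many points in $\Lambda$. For other parameters, sandwich each set between two grid sets; this changes the means by $O(1)$.

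Let $b_1<b_2$ be the two smallest values of $\ell$ on the sample, and let $x$ attain $b_1$. Put $\zeta:=1/\log\Lambda$. Whp no sample point has norm below $\Lambda^{-2/3}$, and $b_2\le\zeta^3$. Given such a value of $b_2$, the ratio $(b_1/b_2)^d$ is uniform on $[0,1]$. So whp also $b_1\le(1-\zeta)b_2$.

Assume all these events, and let $U\subset B(0,\delta_0)$ be an island at a radius $t$ where the minimum degree is at least $k$. Then $|U|\ge2$. Let $y$ maximize $\ell$ on $U$ and set $b:=\ell(y)$, so that $b_2\le b\le C\delta_0$. Since $\deg y<k+|U|$ and $\deg x\ge k$, the quantity
\[
\Delta:=\X_n(B(y,t))-\X_n(B(x,t))-\X_n(\{\ell\le b\})
\]
is negative. On the other hand, for $\delta_0$ small, \eqref{taylor}--\eqref{dev2} give
\[
\Delta\ge\Lambda\big(2^{1-d}(b-b_1)-Cb^2\big)-C(\Lambda b)^{2/3}.
\]
If $b\le\zeta^2$, then $b-b_1\ge\zeta b$ and $b^2\le\zeta^2b$. If $b>\zeta^2$, then $b-b_1\ge b/2$ and $b^2\le C\delta_0b$. In both cases, provided $\delta_0$ is small, the first term is at least $c\zeta\Lambda b$. Since $\Lambda b\ge c\Lambda^{1/3}$, we obtain $\Delta>0$, a contradiction.
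\end{proof}

Away from the corners we compare islands with single vertices of low degree. Define
\[
q(x):=\Pr[\X_{n-1}(B(x,r))<k],\qquad W(r):=n\int_{A'}q(x)\,dx.
\]
Thus $W(r)$ is the expected number of vertices in $A'$ of degree less than $k$.

\begin{lemm}\label{l:pair}
There is $c_1>0$ with the following property. Let $x,y\in A'$ with $s:=\|x-y\|/r\in(0,K]$, and let $E$ be a Borel set with
\[
\Vol\big(E\cap A\cap(B(x,r)\cup B(y,r))\big)\le c_1sr^d.
\]
Then the probability that both $B(x,r)\setminus E$ and $B(y,r)\setminus E$ contain fewer than $k$ points of $\X_{n-2}$ is at most $Ce^{-cs\Lambda}(q(x)+q(y))$.
\end{lemm}
\begin{proof}
Write $B_x,B_y$ for the intersections of the two balls with $A$, and assume by symmetry that $\Vol(B_x)\le\Vol(B_y)$. Put
\[
\lambda:=n\Vol(B_x),\qquad b:=n\Vol(B_y\setminus B_x),\qquad \xi:=c_1snr^d .
\]
Then $n\Vol(B_x\setminus B_y)\le b$, and $b\ge cs\Lambda$ by Lemma \ref{l:geo}(d).

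Let $N_0,N_x,N_y$ count the points outside $E$ in $B_x\cap B_y$, $B_x\setminus B_y$ and $B_y\setminus B_x$ respectively. By Lemma \ref{l:prob}(b) we may take these to be independent Poisson variables. The means satisfy $\E N_x\le b$ and $\E N_y\ge b-\xi$, and $Z:=N_0+N_x$ has mean $\lambda'\in[\lambda-\xi,\lambda]$. By Lemma \ref{l:geo}(c) and \eqref{balance}, there is a constant $a\in(0,1)$ such that $k\le a^2\lambda'$ for all sufficiently small $c_1$.

On the event of interest, $Z\le k-1$ and $N_0+N_y\le k-1$. Its probability is therefore at most
\[
\E\big[a^{N_0+N_y-(k-1)}\mathbf 1\{Z\le k-1\}\big]
=\E[a^{N_y}]\sum_{j\le k-1}a^{j-(k-1)}\,\E[a^{-N_x}\mid Z=j]\,\Pr[Z=j].
\]
Here $\E[a^{N_y}]\le e^{-(1-a)(b-\xi)}$. Given $Z=j$, the variable $N_x$ is binomial, so
\[
\E[a^{-N_x}\mid Z=j]\le\big(1+(a^{-1}-1)b/\lambda'\big)^k\le e^{a(1-a)b}.
\]
Also $\Pr[Z=j]\le a^{2(k-1-j)}\Pr[Z=k-1]$ for $j\le k-1$. Finally,
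\[
\Pr[Z=k-1]\le e^{\xi}\,e^{-\lambda}\lambda^{k-1}/(k-1)!\le2e^\xi q(x),
\]
again by Lemma \ref{l:prob}(b). Altogether the probability is at most $C\exp(-(1-a)^2b+2\xi)\,q(x)$. Choosing $c_1$ small completes the proof.
\end{proof}

We shall use Lemma \ref{l:pair} through the estimate
\begin{equation}\label{pairsum}
n^2\int_{A'}\int_{A'}e^{-c\Lambda\|x-y\|/r}(q(x)+q(y))\,dx\,dy\le C\Lambda^{1-d}\,W(r),
\end{equation}
which holds because $n\int_{\R^d}e^{-c\Lambda\|w\|/r}dw=O(\Lambda^{1-d})$.

\begin{lemm}\label{l:radius}
There is a deterministic sequence $r=r_n$ with $r/\br\to1$ such that $W(r)\le\Lambda^{1/2}$ and, whp, $r\le L_{n,k}\le\min(2r,2\br)$.
\end{lemm}
\begin{proof}
We first claim that if $r/\br\to1$ and $W(r)\to\infty$ along a subsequence, then $L_{n,k}>r$ whp along that subsequence. Let $Z$ count the vertices in $A'$ of degree less than $k$, so that $\E Z=W(r)$. Pairs at distance at most $2r$ contribute $o(W(r))$ to $\E[Z(Z-1)]$, by Lemma \ref{l:pair} with $E=\emptyset$ and \eqref{pairsum}. The other pairs have disjoint balls, and contribute at most $(1+o(1))W(r)^2$ by Lemma \ref{l:prob}(b). Hence $\Pr[Z>0]\ge(\E Z)^2/\E[Z^2]\to1$, as claimed.

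Choose $r_-\le r_+$, both asymptotic to $\br$, with $r_-\le L_{n,k}\le r_+$ whp. By the claim, $W(r_+)\le\Lambda^{1/2}$ for large $n$. The function $W$ is continuous, so we may let $r$ be the least element of $[r_-,r_+]$ with $W(r)\le\Lambda^{1/2}$. Either $r=r_-$ or $W(r)=\Lambda^{1/2}$, and in both cases $L_{n,k}\ge r$ whp.
\end{proof}

For the rest of the paper $r$ is the sequence given by Lemma \ref{l:radius}.

\begin{prop}\label{p:small}
Whp, every island at radius $r$ of diameter at most $Kr$ is either a single vertex or is contained in a ball of radius $\delta_0\br$ about a corner.
\end{prop}
\begin{proof}
We use the following counting principle. For a face $\ph$, the expected number of sample points within $Cr$ of $\ph$ is $O(\Lambda r^{-D(\ph)})$. The expected number of pairs consisting of such a point and another within $Kr$ of it is $O(\Lambda^2r^{-D(\ph)})$. Both are at most $\exp((\gamma D(\ph)/d+o(1))\Lambda)$. Suppose each such point or pair determines a region of $A$ of volume at least $(\rho_\ph+c)r^d$. Since $I$ is strictly increasing, Lemma \ref{l:prob}(a) and \eqref{balance} show that
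\begin{equation}\label{principle}
\text{whp each of these regions contains at least $k$ sample points.}
\end{equation}

Let $U$ be an island of diameter $sr$, $0<s\le K$, which is not contained in a ball of radius $\delta_0\br$ about a corner. For $x\in U$, any subset of $B(x,r)$ disjoint from $U$ contains fewer than $k$ sample points. We show that whp none of the following cases occurs.

\medskip\noindent\emph{Case 1: $U$ has a point within $(K+2)r$ of a corner $\ph=\{z\}$.} Let $x$ maximize $\ell_\ph$ on $U$. Then $cr\le\ell_\ph(x-z)\le Cr$. The region
\begin{equation}\label{top}
\{w\in A\cap B(x,r):\ell_\ph(w)>\ell_\ph(x)\}
\end{equation}
is disjoint from $U$, and has volume at least $(\rho_\ph+c)r^d$ by Lemma \ref{l:geo}(b). This is excluded by \eqref{principle}.

\medskip
In the remaining cases we assume that Case 1 does not apply, so $U\subset A'$. Fix $s_0\in(0,1)$ with $\theta_ds_0^{d-1}\le c_1$. Then fix $\delta\in(0,1)$ so small that $\{w\in A:\dep(w)\le\delta r\}$ meets every ball of radius $r$ in volume at most $c_1s_0r^d/2$.

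\medskip\noindent\emph{Case 2: either $s\le s_0$, or all points of $U$ have depth at most $\delta r$.} Take $x,y\in U$ at distance $sr$. Set $E:=B(x,sr)$ if $s\le s_0$, and $E:=\{\dep\le\delta r\}$ otherwise. Then $E$ is determined by $x$ and $y$, contains $U$, and satisfies the hypothesis of Lemma \ref{l:pair}. Both $B(x,r)\setminus E$ and $B(y,r)\setminus E$ contain fewer than $k$ sample points. By Lemma \ref{l:pair} and \eqref{pairsum}, the expected number of such pairs $x,y$ is $O(\Lambda^{3/2-d})=o(1)$.

\medskip
We may now assume that $s>s_0$ and that some $y\in U$ has depth greater than $\delta r$. Let $\ph$ be given by Lemma \ref{l:geo}(a) at $y$, with $J=K+2$, and let $z\in\ph$. Within distance $r$ of $U$, the polytope coincides with $z+\cK_\ph$.

\medskip\noindent\emph{Case 3: $D(\ph)\le d-2$.} Let $x$ maximize $\ell_\ph$ on $U$. Since $\dep(y)>\delta r$, we have $cr\le\ell_\ph(x-z)\le Cr$. The region \eqref{top} is excluded as in Case 1.

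\medskip\noindent\emph{Case 4: $\ph$ is a facet $F_i$.} Let $R:=(K+1)^2/\delta$ and $p:=y-(h_i(y)+Rr)\nu_i$. Let $x$ be a point of $U$ farthest from $p$, and set
\[
P:=B(x,r)\setminus B(p,\|x-p\|).
\]
This region is disjoint from $U$ and is determined by $x$ and $y$. For $w\in P$ we have $\|w-p\|\ge\|y-p\|\ge(R+\delta)r$, while the component of $w-p$ orthogonal to $\nu_i$ has length at most $(K+1)r$. Hence
\[
(h_i(w)+Rr)^2\ge\big((R+\delta)^2-(K+1)^2\big)r^2\ge R^2r^2.
\]
As $h_i(w)\ge-r$, this forces $h_i(w)\ge0$, so $P\subset A$. The ball removed from $B(x,r)$ has $x$ on its boundary and has radius at most $Cr$. Therefore $\Vol(P)\ge(\theta_d/2+c)r^d$, and this case is excluded by \eqref{principle}.

\medskip\noindent\emph{Case 5: $\ph=A$.} Take $x,x'\in U$ at distance $sr$. Put
\[
P:=\{w\in B(x,r):\|w-x'\|>\max(sr,\|w-x\|)\},
\]
and define $P'$ by exchanging $x$ and $x'$. These regions lie in $A$, and are disjoint from each other and from $U$. The region $P$ contains the half of $B(x,r)$ facing away from $x'$, except for $x$ itself. It also contains a neighbourhood of each point of the flat face of that half-ball, other than $x$ and the rim. By continuity in $s\in[s_0,K]$, both regions have volume at least $(\theta_d/2+c)r^d$.

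Their union contains fewer than $2k$ sample points. By Lemma \ref{l:prob}(a), the expected number of such pairs $x,x'$ is at most
\[
\exp\big((\gamma-2I(\theta_d/2+c)+o(1))\Lambda\big).
\]
This tends to zero, because \eqref{balance} for a facet gives $2I(\theta_d/2)\ge2\gamma(d-1)/d\ge\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{t:lat}}

The following consequence of the preceding results holds for every $k=o(\sqrt n)$.

\begin{prop}\label{p:main}
Whp the following holds for every zone. Start with the sample points in the zone, and repeatedly add any vertex having at least $k$ neighbours in the current set, in the graph $G(\X_n,L_{n,k})$. Then all of $\X_n$ is eventually added.
\end{prop}
\begin{proof}
Assume \eqref{sparse} and the events of Lemmas \ref{l:corner} and \ref{l:radius} and of Proposition \ref{p:small}. Assume also $L_{n,k}\ge\br/2$. The final set $Y$ is closed at radius $L_{n,k}$, and hence at radius $r$.

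Suppose $Y\ne\X_n$, and let $U$ be a component of $G(\X_n\setminus Y,3r)$. By Proposition \ref{p:large}, $\diam U\le Kr$. Since $L_{n,k}\le2r$, all neighbours of $U$ outside $U$ in $G(\X_n,L_{n,k})$ belong to $Y$. So $U$ is an island at radius $L_{n,k}$, and hence also at radius $r$. It is not a single vertex, by the definition of $L_{n,k}$. It does not lie within $\delta_0\br$ of a corner, by Lemma \ref{l:corner}. This contradicts Proposition \ref{p:small}.
\end{proof}

Fix an interior point $p_0$ of $A$, and set
\[
\omega_n:=\min(\Lambda,\sqrt n/\Lambda),\qquad R_n:=(\Lambda\omega_n)^{1/d}r.
\]
Then $\omega_n\to\infty$ and $R_n\to0$. The ball $B(p_0,2R_n)$ meets $O(\Lambda^2)$ cubes, each bad with probability at most $e^{-c\Lambda}$. Therefore
\begin{equation}\label{cleanball}
\text{whp $B(p_0,2R_n)$ is clean.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lat}]
Here $k=o(\Lambda)$. On the event \eqref{cleanball}, each cube meeting the zone $B(p_0,K_2r)$ contains at least $k$ sample points. Points in equal or touching cubes are adjacent in $G(\X_n,r)$. List these cubes so that each one after the first touches an earlier one, and list their points cube by cube. This is a $k$-lateration order of those points. By Proposition \ref{p:main}, whp it extends to a $k$-lateration order of $G(\X_n,L_{n,k})$. The result now follows from \eqref{triv}.
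\end{proof}

\subsection{Proof of Theorem \ref{t:rig}}

For large $m$ the graph need not contain any clique on $m$ vertices, so the process has to be started in another way. Two vertices $u,v$ are \emph{linked} in a graph $\Gamma$ if $\rk_m(\Gamma+uv)=\rk_m(\Gamma)$, and a set of vertices is \emph{linked} if all its pairs are. A pair that is linked in a subgraph is linked in $\Gamma$, and $\Gamma$ is $m$-rigid if and only if its whole vertex set is linked. We use the following standard facts \cite{Whi}.
\begin{itemize}
\item[(R1)] If $\deg v\ge m$, then $\rk_m(\Gamma)\ge\rk_m(\Gamma-v)+m$.
\item[(R2)] If $\deg v\ge m+1$ and two neighbours of $v$ are not linked in $\Gamma-v$, then $\rk_m(\Gamma)\ge\rk_m(\Gamma-v)+m+1$.
\item[(R3)] A linked set remains linked on adding a vertex with $m$ neighbours in it. The union of two linked sets with at least $m$ common vertices is linked.
\end{itemize}
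Facts (R1) and (R2) express that Henneberg's $0$-extension and $1$-extension preserve independence in the rigidity matroid. For (R2), add the unlinked pair to a basis of $\Gamma-v$, and perform a $1$-extension on that pair. Fact (R3) follows from (R1) applied in the closure of $\Gamma$.

\begin{lemm}\label{l:seed}
Let $m=k$. Whp there is a zone whose sample points form a linked set in $G(\X_n,r)$.
\end{lemm}
\begin{proof}
Assume \eqref{cleanball}. List the sample points in $B(p_0,R_n)$ as $v_1,\ldots,v_M$ in order of increasing distance from $p_0$. Let $\Gamma_j$ be the subgraph of $G(\X_n,r)$ induced by the first $j$ of them. Let $M_0:=\X_n(B(p_0,(K_1+1)r))$, so that $M_0=O(\Lambda)$.

For $x=v_j$ with $j>M_0$, let $\mathcal N(x)$ be the set of its earlier neighbours. By \eqref{halfball} and \eqref{count}, the set
\[
B(x,(1-\eta)r)\cap B(p_0,\|x-p_0\|-\eta r)
\]
contains at least $m+1$ sample points. They all belong to $\mathcal N(x')$ for every $x'=v_{j'}$ with $j'>M_0$ and $\|x'-x\|<\eta r$. Thus
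\begin{equation}\label{overlap}
|\mathcal N(x)\cap\mathcal N(x')|\ge m+1\quad\text{for all such $x,x'$, including $x'=x$.}
\end{equation}

Call $v_j$, $j>M_0$, \emph{loose} if $\mathcal N(v_j)$ is not linked in $\Gamma_{j-1}$. If there are $M_1$ loose vertices, then (R1) and (R2) give
\[
mM\ge\rk_m(\Gamma_M)\ge m(M-M_0)+M_1 .
\]
Hence $M_1\le mM_0=O(\Lambda^2)$.

The annulus $B(p_0,R_n)\setminus B(p_0,(K_1+1)r)$ contains at least $c\Lambda\omega_n$ disjoint balls of radius $(K_2+2)r$. One of them, with centre $p$ say, contains only $O(\Lambda/\omega_n)=o(\Lambda)$ loose vertices. Each cube $Q$ meeting $B(p,(K_2+1)r)$ contains at least $c\Lambda$ sample points, and so contains a vertex $x_Q$ that is not loose. The sets $\mathcal N(x_Q)$ are linked in $G(\X_n,r)$. If $Q$ and $Q'$ touch, then $\|x_Q-x_{Q'}\|<\eta r$. So by \eqref{overlap} and (R3), the union of all the sets $\mathcal N(x_Q)$ is linked.

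It remains to check that this union contains each sample point $w$ of the zone $B(p,K_2r)$. Let $Q$ be a cube containing $w+\frac r2(w-p_0)/\|w-p_0\|$. Since $\diam Q<r/2$, we have $\|x_Q-w\|<r$ and $\|x_Q-p_0\|>\|w-p_0\|$. Thus $w\in\mathcal N(x_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rig}]
Take $k=m$. By Lemmas \ref{l:radius} and \ref{l:seed}, whp the sample points of some zone are linked in $G(\X_n,L_{n,m})$. By Proposition \ref{p:main} and (R3), whp all of $\X_n$ is then linked in this graph, so $T_{n,m}\le L_{n,m}$. By \eqref{triv}, equality holds. Applying this conclusion to the sequence $m+1$ gives $T_{n,m+1}=L_{n,m+1}$ whp, and \eqref{triv} then yields $T^*_{n,m}=L_{n,m+1}$ whp.
\end{proof}

\end{document}
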